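\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\cala}{\mathcal A}
\newcommand{\K}{\mathbb K}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\pf}{\noindent\underbar{Proof}. }
\newcommand{\epf}{~$\square$\medskip}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{corollary}{COROLLARY}

\begin{document}

\begin{center}
{\large\bf ACYCLICITY OF KOSZUL $N$-COMPLEXES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For $N\geq 3$, a homogeneous algebra of degree $N$ whose Koszul $N$-complex is acyclic in all total degrees $\geq 2N$ is shown to be a tensor algebra or a truncated tensor algebra. The bound $2N$ is optimal for every $N$. It is also shown that, for Koszul algebras, each contraction of the $N$-complex other than the Koszul complex can have its higher homology in any prescribed finite set of degrees.
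\end{abstract}

\section{Introduction and Preliminaries}

The purpose of this paper is to determine how far the Koszul $N$-complex of a homogeneous algebra must be from acyclicity. Let $E$ be a finite-dimensional vector space over a field $\K$, let $R$ be a subspace of $E^{\otimes N}$ with $N\geq 3$, and let $\cala=A(E,R)=T(E)/(R)$. We call $\cala$ {\sl trivial} if $R=0$ or $R=E^{\otimes N}$. The dual algebra is $\cala^!=A(E^\ast,R^\perp)$, and we put
\[
J_i=(\cala^!_i)^\ast=\bigcap_{r+s=i-N}E^{\otimes r}\otimes R\otimes E^{\otimes s}
\]
with $J_i=E^{\otimes i}$ for $i<N$. Berger, Dubois-Violette and Wambst \cite{BDW} introduced the $N$-complex $K(\cala)=\oplus_i\,\cala\otimes J_i$, whose differential $d$ multiplies the first tensor factor of $J_i$ into $\cala$. It is the direct sum of its parts $K(\cala)^n=\oplus_i\,\cala_{n-i}\otimes J_i$ of total degree $n$.

They proved (\cite{BDW}, Corollary 1) that the $K(\cala)^n$ are acyclic for all $n\geq N-1$ if and only if $\cala$ is trivial. Their obstruction lies in the single total degree $N+1$, so it leaves open whether one gets a nontrivial class of algebras by discarding a few more degrees. Our main result gives the exact threshold.

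\begin{theorem}\label{main}
Let $N\geq 3$ and let $\K$ be any field.\\
$(i)$ If $K(\cala)^n$ is acyclic for all $n\geq 2N$, then $\cala$ is trivial. For $N\geq 4$, the three values $n=2N,\,2N+1,\,2N+2$ suffice.\\
$(ii)$ There is a nontrivial $N$-homogeneous algebra $\cala$ such that $K(\cala)^n$ is acyclic for all $n\geq 2N+1$.
\end{theorem}

The second rigidity result of \cite{BDW} concerns the ordinary complexes $C_{p,r}$, $0\leq r<p\leq N-1$, obtained by contracting $K(\cala)$. The term of degree $i$ of $C_{p,r}$ is $\cala\otimes J_{k(i)}$, where
\begin{equation}\label{ki}
k(2j)=jN+r,\qquad k(2j+1)=(j+1)N-p+r,
\end{equation}
and its arrows are powers of $d$. The algebra is {\sl Koszul} \cite{B} when $C_{N-1,0}$ is exact in all positive degrees. Any other $C_{p,r}$ has homology in degree 1 unless $\cala$ is trivial (\cite{BDW}, Proposition 4). In the opposite direction, Kriegk and Van den Bergh (\cite{KV}, Remark 2.3.8) observed that for a {\sl distributive} Koszul algebra all the contractions are exact beyond their initial degrees. We show that Koszulity alone implies none of these exactness properties. Thus $C_{N-1,0}$ is singled out among the contractions in each positive degree separately.

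\begin{theorem}\label{second}
Let $N\geq 3$, let $(p,r)\neq(N-1,0)$ and let $I$ be a finite set of integers $\geq 2$. There is a Koszul $N$-homogeneous algebra of finite global dimension such that, for $i\geq 2$, one has $H_i(C_{p,r})\neq 0$ if and only if $i\in I$.
\end{theorem}

We shall use the following case of Lemma 3 of \cite{BDW}.

\begin{lemma}\label{comm}
If a subspace $F$ of $E^{\otimes n}$ satisfies $F\otimes E=E\otimes F$, then $F=0$ or $F=E^{\otimes n}$.
\end{lemma}
Indeed, iteration gives $F\otimes E^{\otimes n}=E^{\otimes n}\otimes F$, so that both sides equal $F\otimes F$.

Two of our tools are borrowed. Splitting a Koszul complex along a basis adapted to the relations is the usual method for distributive algebras \cite{PP}, \cite{KV}. Here we adapt the basis to two flags only, which is always possible. Euler characteristics of $N$-complexes at roots of unity go back to Kapranov \cite{Kap}, and the relation between Hilbert series and the Euler characteristic of $C_{N-1,0}$ is due to Dubois-Violette and Popov \cite{DP}.

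In Section 2 we decompose $K(\cala)^n$ and give examples, including the one for Theorem~\ref{main}~$(ii)$. Theorem~\ref{main}~$(i)$ is proved in Section 3 for $N\geq 4$. The cubic case is harder; it is treated in Section 4 with the help of a lemma on power series, which is proved in the appendix. Section 5 contains the proof of Theorem~\ref{second}.

Our notations are the following. An $N$-complex is {\sl acyclic} if $\Ker\, d^p=\mathrm{Im}\, d^{N-p}$ for $1\leq p\leq N-1$. We put
\[
g=\dim E,\quad a_n=\dim\cala_n,\quad c_n=\dim J_n,\quad h(t)=\sum a_nt^n,\quad h^!(t)=\sum c_nt^n .
\]
Since $a_N=g^N-c_N$ and $a_{N+1}=g^{N+1}-2gc_N+c_{N+1}$, we may define
\begin{equation}\label{ell}
\ell=gc_N-c_{N+1}=ga_N-a_{N+1}.
\end{equation}
This is the codimension of $(R\otimes E)\cap(E\otimes R)$ in $R\otimes E$. By Lemma~\ref{comm}, $\ell>0$ if $\cala$ is nontrivial.

\section{Decomposition of the $N$-complexes $K(\cala)^n$}

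The {\sl segment} $[a,b]$, for $b-a<N$, is the $N$-complex equal to $\K$ in degrees $a,\dots,b$ and to $0$ elsewhere, with identity maps between consecutive nonzero terms. It is zero if $b<a$, and it is acyclic if it has $N$ terms. We call it {\sl short} if it has between $1$ and $N-1$ terms. A short segment is not acyclic.

Fix $n\geq N$ and put $m=n-N+1$. Consider in $E^{\otimes n}$ the subspaces
\[
X_i=E^{\otimes (i-1)}\otimes R\otimes E^{\otimes (m-i)},\quad \Sigma_i=X_1+\dots+X_i,\quad \Pi_i=X_i\cap\dots\cap X_m
\]
for $1\leq i\leq m$. Set $\Sigma_i=0$ for $i\leq 0$ and $\Sigma_i=\Pi_i=E^{\otimes n}$ for $i>m$. A basis is {\sl adapted} to a family of subspaces if each of them is spanned by part of the basis. Any two flags have a common adapted basis; choose one for $(\Sigma_i)$ and $(\Pi_i)$. The {\sl type} of a basis vector $e$ is the pair $(\alpha,\beta)$, where $\alpha\geq 1$ is minimal with $e\in\Sigma_\alpha$ and $\beta\geq 0$ is minimal with $e\in\Pi_{\beta+1}$. Since $\Pi_{\beta+1}\subset\Sigma_{\beta+1}$, one has $\alpha-1\leq\beta\leq m$.

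\begin{lemma}\label{flags}
The $N$-complex $K(\cala)^n$ is the direct sum, over the basis vectors, of the segments $[m-\alpha+1,\,n-\beta]$. Such a segment is short if and only if $\alpha\leq\beta\leq\alpha+N-2$, and it is zero for larger $\beta$. Hence $K(\cala)^n$ is acyclic if and only if
\begin{equation}\label{crit}
\Sigma_\alpha\cap\Pi_{\alpha+N-1}\subset\Sigma_{\alpha-1}+\Pi_\alpha\qquad\mbox{for }1\leq\alpha\leq m .
\end{equation}
\end{lemma}

\pf For $0\leq i\leq n$ one has
\[
\cala_{n-i}\otimes J_i=\Pi_{n-i+1}/(\Pi_{n-i+1}\cap\Sigma_{m-i}),
\]
and $d$ is induced by the identity of $E^{\otimes n}$. A basis of this quotient is formed by the classes of the basis vectors with $\beta\leq n-i$ and $\alpha>m-i$. This gives the decomposition. The segment of a vector has $N-1-(\beta-\alpha)$ terms when this number is positive. Finally, both sides of (\ref{crit}) are spanned by basis vectors. Those lying in the left side but not in the right side are the vectors of type $(\alpha,\beta)$ with $\alpha\leq\beta\leq\alpha+N-2$.\epf

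If $E^{\otimes n}$ is written as a direct sum compatibly with all the $X_i$, the lemma applies to each summand separately.

\begin{corollary}\label{low}
If $K(\cala)^n$ is acyclic for one value of $n$ with $N+1\leq n\leq 2N-2$, then $\cala$ is trivial.
\end{corollary}

\pf Here $2\leq m\leq N-1$, so (\ref{crit}) for $\alpha=1$ gives $X_1\subset X_2$. Thus $R\otimes E=E\otimes R$, and Lemma~\ref{comm} applies.\epf

For the examples, let $V$ have basis $x,y$, and let $S\subset V^{\otimes 2}$ be spanned by $xy$ and $x^2-y^2$. In $T(V)/(S)$ one has $x^3=xy^2=0$, $y^3=x^2y=0$, $yx^2=y^3$ and $y^2x=x^3$. So this algebra vanishes in degree 3, and counting dimensions gives
\begin{equation}\label{S}
(S\otimes V)\oplus(V\otimes S)=V^{\otimes 3}.
\end{equation}

\noindent\underbar{Proof of Theorem \ref{main} $(ii)$}. Take $E=V$ and $R=S\otimes V^{\otimes(N-2)}$. By (\ref{S}), $\cala_{N+1}=0$ and $J_{N+1}=0$. Hence $K(\cala)^n=0$ for $n\geq 2N+1$.\epf

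Acyclicity in large total degrees can also occur without such vanishing.

\begin{proposition}\label{inf}
There is a nontrivial $N$-homogeneous algebra of exponential growth such that $K(\cala)^n$ is acyclic for all $n\geq 3N+1$.
\end{proposition}

\pf Let $E=U\oplus V$ with $\dim U=2$. Let $R$ be the sum of $S\otimes E^{\otimes(N-2)}$ and of all products of $N$ factors $U$, $V$ which begin with $U$ and contain a factor $V$. Then $T(U)$ is a quotient of $\cala$.

We work in a summand $W_1\otimes\dots\otimes W_n$ of $E^{\otimes n}$, each $W_i$ being $U$ or $V$. If $W_i=U$, then $X_i$ is zero when $W_i=\dots=W_{i+N-1}=U$, and is the whole summand otherwise. If $W_i=V$, then $X_i$ is given by $S$ when $W_{i+1}=V$, and is zero otherwise. Suppose that there is a vector of type $(\alpha,\beta)$ with $\alpha\leq\beta\leq\alpha+N-2$.

Assume $\alpha\geq 4$. Since $\Sigma_{\alpha-1}$ is a proper subspace, (\ref{S}) shows that $W_i=U$ for some $i\leq 3$. Since $X_i,\dots,X_{\alpha-1}$ are proper, we get $W_i=\dots=W_{\alpha+N-2}=U$. As $X_\alpha\neq 0$, we must have $W_{\alpha+N-1}=V$. But then $X_\beta$ is the whole summand and $\Pi_\beta=\Pi_{\beta+1}$, contrary to the definition of $\beta$. Therefore $\alpha\leq 3$ and $\beta\leq N+1$.

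Next, $\Pi_{\beta+1}\neq 0$. If $W_i=V$ with $\beta<i<m$, then $X_i\neq0$ and $X_{i+1}\neq 0$ give $W_{i+1}=W_{i+2}=V$. By (\ref{S}), $X_i\cap X_{i+1}=0$, which is impossible. So $W_{\beta+1}=\dots=W_{m-1}=U$, and there are at most $N-1$ of these factors, since otherwise $X_{\beta+1}=0$. Thus $m\leq\beta+N\leq 2N+1$, that is $n\leq 3N$.\epf

\noindent\underbar{Remark}. For $N=3$, let $R\subset V^{\otimes 3}$ be $S\otimes V$ with the last two tensor factors exchanged. For $n=5,6$, the $X_i$ of odd index and those of even index involve disjoint sets of tensor factors. By (\ref{S}) there is a basis adapted to all the $X_i$, and each of its vectors lies in exactly one of $X_i$ and $X_{i+2}$. A short segment would come from a vector with $\beta=\alpha+1$. Such a vector would lie in $X_1\cap X_3$ if $\alpha=1$, and in neither $X_{\alpha-1}$ nor $X_{\alpha+1}$ if $\alpha>1$. So $K(\cala)^5$ and $K(\cala)^6$ are acyclic. For cubic algebras, $n=4$ is therefore the only total degree $\geq 4$ in which acyclicity by itself implies triviality. For $N\geq 4$ we do not know whether one of the degrees $2N-1$, $2N$ has this property by itself.

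\section{Homogeneous algebras of degree $N\geq 4$}

Let $\zeta\neq 1$ be a complex $N$-th root of unity. The coefficient of $t^n$ in $h(t)h^!(\zeta t)$ is
\[
\chi_n(\zeta)=\sum_i a_{n-i}\,c_i\,\zeta^i .
\]
For $n\geq N$, it vanishes if $K(\cala)^n$ is acyclic, because $K(\cala)^n$ is then a sum of segments with $N$ terms.

\begin{proposition}\label{big}
Let $\cala$ be nontrivial and let $0\leq k\leq N-4$. If $K(\cala)^n$ is acyclic for $2N+k\leq n\leq 2N+k+2$, then $\cala_{N+k}=0$ and $\cala^!_{N+k}=0$.
\end{proposition}

\pf Write $(1-gt)h(t)=1-t^Nu(t)$ and $(1-gt)h^!(t)=1-t^Nv(t)$. The coefficients of $u$ and $v$ are
\[
u_i=ga_{N+i-1}-a_{N+i},\qquad v_i=gc_{N+i-1}-c_{N+i},
\]
so $u_1=v_1=\ell>0$. For $\zeta$ as above,
\[
(1-gt)(1-g\zeta t)\,h(t)h^!(\zeta t)=\bigl(1-t^Nu(t)\bigr)\bigl(1-t^Nv(\zeta t)\bigr).
\]
By assumption the coefficient of $t^{2N+k+2}$ on the left is zero. Hence
\[
-u_{N+k+2}-v_{N+k+2}\,\zeta^{k+2}+\sum_{i=0}^{k+2}u_{k+2-i}\,v_i\,\zeta^i=0 .
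\]
This polynomial in $\zeta$ has degree at most $N-2$ and has $N-1$ roots, so it is zero. Its coefficients of $\zeta$ and of $\zeta^{k+1}$ are $u_{k+1}\ell$ and $\ell v_{k+1}$. Thus $u_{k+1}=v_{k+1}=0$.

Let $F\neq 0$ be the component of degree $N+k$ of the ideal $(R)$. The equality $u_{k+1}=0$ says that the next component has dimension $g\dim F$. It is then equal both to $F\otimes E$ and to $E\otimes F$. Lemma~\ref{comm} gives $\cala_{N+k}=0$, and the same argument applies to $\cala^!$.\epf

Since $a_N+c_N=g^N>0$, the case $k=0$ proves Theorem~\ref{main}~$(i)$ for $N\geq 4$. The cases $k=1$ and $k=N-4$ describe what happens beyond the threshold.

\begin{corollary}
Let $N\geq 5$ and let $\cala$ be nontrivial. Then $K(\cala)^n$ is acyclic for all $n\geq 2N+1$ if and only if $(R\otimes E)\oplus(E\otimes R)=E^{\otimes(N+1)}$. If it is acyclic for all $n\geq 3N-4$, then $\cala$ and $\cala^!$ are finite-dimensional.
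\end{corollary}

By Proposition~\ref{inf}, the last assertion fails with $3N+1$ in place of $3N-4$.

\section{Cubic algebras}

In this section $N=3$ and $\omega=e^{2\pi i/3}$. We assume that $\cala$ is nontrivial and that $K(\cala)^n$ is acyclic for all $n\geq 6$, and we derive a contradiction.

Let $\cala'$ be the opposite algebra of $\cala^!$. Transposition followed by reversal of the tensor factors identifies the dual of $K(\cala)^n$ with $K(\cala')^n$, the degree $i$ becoming $n-i$. So $\cala'$ satisfies the same assumptions as $\cala$. Passing to $\cala'$ exchanges $h$ and $h^!$, and preserves $g$ and $\ell$. It also exchanges the integers
\[
\theta=g\ell-ga_4+a_5,\qquad\theta'=g\ell-gc_4+c_5 .
\]

\begin{lemma}\label{euler}
One has $\theta=\theta'$. With $P(t)=1-gt+\ell t^4-\theta t^5$, the products $W=hP$ and $W'=h^!P$ are power series in $t^3$, and
\begin{equation}\label{norm}
W(t)\,W'(t)=P(t)\,P(\omega t)\,P(\omega^2t).
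\end{equation}
\end{lemma}

\pf We have $a_3+c_3=g^3$, and (\ref{ell}) gives
\[
a_4+gc_3=ga_3+c_4=g^4-\ell,\qquad g(a_4+c_4)=g^5-2g\ell,
\]
\[
a_5+g^2c_3=g^5-2g\ell+\theta,\qquad g^2a_3+c_5=g^5-2g\ell+\theta'.
\]
So $\chi_0(\omega),\dots,\chi_5(\omega)$ are $1,\ -g\omega^2,\ 0,\ 0,\ \ell\omega^2,\ \theta+\theta'\omega^2$, and the following ones vanish. Replacing $t$ by $\omega t$ in $h(t)h^!(\omega t)$, we obtain
\[
h(\omega t)h^!(\omega^2t)=1-gt+\ell t^4+\eta t^5,\qquad\eta=\theta\omega^2+\theta'\omega .
\]
Multiply the three identities obtained from this one at $t$, $\omega t$ and $\omega^2t$. The product of the left sides has real coefficients. The coefficient of $t^6$ in the product of the right sides is $3g^2\ell+3g\eta$. Hence $\eta$ is real, so $\theta=\theta'$ and $\eta=-\theta$. By complex conjugation,
\[
P(t)=h(\omega t)h^!(\omega^2t)=h(\omega^2t)h^!(\omega t).
\]
It follows that $h(\omega t)P(\omega t)=h(\omega t)h(t)h^!(\omega^2t)=h(t)P(t)$, and similarly for $h^!$. Finally $P(\omega t)P(\omega^2t)=h(t)h^!(\omega^2t)\,h(\omega t)h^!(t)=h(t)h^!(t)P(t)$, which gives (\ref{norm}).\epf

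These identities leave one series in $t^3$ undetermined. To control it we use the acyclicity itself, and not only its effect on Euler characteristics.

\begin{proposition}\label{poly}
One has $\theta\geq 0$. The series $W$ is a polynomial of degree at most $9$, and it begins with $1-c_3t^3+qt^6$, where $q\geq 0$.
\end{proposition}

\pf For a graded right module $M$, let $t_i(M)$ be the supremum of the degrees occurring in $\Tor_i^\cala(M,\K)$, and similarly for left modules. Thus $M$ is generated in degrees $\leq t_0(M)$. One has $t_1(\K)=1$ and $t_2(\K)=3$.

The complex
\[
C_{2,0}:\quad\cdots\to\cala\otimes J_6\to\cala\otimes J_4\to\cala\otimes R\to\cala\otimes E\to\cala
\]
is exact in total degrees $\geq 6$, and its last three terms begin the minimal resolution of $\K$. Let $Z^{(2)}\supset B^{(2)}$ be its cycles and boundaries in $\cala\otimes R$. They coincide in total degrees $\leq 4$, so $Z^{(2)}/B^{(2)}$ is concentrated in degree 5. The map $\cala\otimes J_4\to\cala\otimes R$ is injective in total degrees $\leq 5$, so its kernel is generated by $J_6$. Thus $t_0(B^{(2)})\leq 4$ and $t_1(B^{(2)})\leq 6$, whence
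\[
t_3(\K)=t_0(Z^{(2)})\leq 5,\qquad t_4(\K)=t_1(Z^{(2)})\leq 6 .
\]

We now pass to right modules. The module $M=\Ker(E\otimes\cala\to\cala)$ is generated by $M_3=R$, and $t_i(M)=t_{i+2}(\K)$. Its submodule $M_{\geq 4}$ is generated by
\[
L=M_4=(R\otimes E)/J_4,
\]
which has dimension $\ell$. Put $Z=\Ker(L\otimes\cala\to M_{\geq 4})$. Since $M/M_{\geq 4}$ is concentrated in degree 3, one has
\[
t_i(Z)=t_{i+1}(M_{\geq 4})\leq\max\bigl(t_{i+3}(\K),\,3+t_{i+2}(\K)\bigr).
\]
So $t_0(Z)\leq 6$ and $t_1(Z)\leq 8$. The module $Z$ lives in degrees $\geq 5$, and $\dim Z_5=g\ell-(ga_4-a_5)=\theta$. In particular $\theta\geq 0$. Define $Y$ and $C$ by the exact sequence
\begin{equation}\label{YC}
0\to Y\to Z_5\otimes\cala\to Z\to C\to 0 .
\end{equation}
The Hilbert series of $Z$ is $(1-gt+\ell t^4)h-1+c_3t^3$. Therefore
\begin{equation}\label{W}
W=1-c_3t^3+\sum_{n\geq 6}(\dim C_n-\dim Y_n)\,t^n .
\end{equation}
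Since $\cala_2=E^{\otimes 2}$, one has $Y_6=0$, and so $q=\dim C_6\geq 0$.

We claim that $Y_7=0$. In the notation of Section 2, the acyclicity of $K(\cala)^6$ gives, by (\ref{crit}) with $\alpha=1,2$,
\begin{equation}\label{six}
X_1\cap X_3\cap X_4\subset X_2,\qquad (X_1+X_2)\cap X_4\subset X_1+(X_2\cap X_3\cap X_4).
\end{equation}
These inclusions persist in $E^{\otimes 7}$, where they also hold with all indices raised by one. In $E^{\otimes 7}$ one has
\[
L\otimes E^{\otimes 3}=X_1/(X_1\cap X_2),\qquad Z_5\otimes E^{\otimes 2}=\bigl(X_1\cap(X_2+X_3)\bigr)/(X_1\cap X_2),
\]
and $L\otimes R$ is the image of $X_1\cap X_5$. Now $Y_7=(Z_5\otimes E^{\otimes 2})\cap(L\otimes R)$. An element of $Y_7$ is thus represented by some
\[
e\in X_1\cap X_5\cap(X_2+X_3),
\]
and we must show that $e\in X_2$. The second inclusion of (\ref{six}), with raised indices, gives $e=e_2+e'$ with $e_2\in X_2$ and $e'\in X_3\cap X_4\cap X_5$. Then $e'\in(X_1+X_2)\cap X_4$, so $e'=e_1+e''$ with $e_1\in X_1$ and $e''\in X_2\cap X_3\cap X_4$. Hence $e_1\in X_1\cap X_3\cap X_4\subset X_2$, and $e=e_2+e_1+e''\in X_2$. This proves the claim.

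As $W$ is a series in $t^3$, (\ref{W}) now gives $C_7=0$. But $C$ is generated in degrees $\leq 6$, so it is concentrated in degree 6, and $t_2(C)\leq 9$. By (\ref{YC}),
\[
t_0(Y)\leq\max\bigl(5,\,t_1(Z),\,t_2(C)\bigr)\leq 9 .
\]
The coefficient of $t^{10}$ in (\ref{W}) gives $Y_{10}=0$. Hence $Y_n=0$ for all $n\geq 10$, and $\deg W\leq 9$.\epf

\noindent\underbar{End of the proof of Theorem \ref{main} $(i)$}. Proposition~\ref{poly} applies to $\cala$ and to $\cala'$. So $W$ and $W'$ are polynomials in $t^3$, each of degree at most 9 in $t$. By (\ref{norm}) the sum of their degrees is at most 15. After replacing $\cala$ by $\cala'$ if necessary, we have $W=1-c_3t^3+qt^6$ with $q\geq 0$. Moreover $0<c_3<g^3$, and $c_{i+j}\leq c_ic_j$ because $\cala^!$ is generated in degree 1. This contradicts Lemma~\ref{series} of the appendix.\epf

\section{Contracted complexes of Koszul homogeneous algebras}

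A segment contains at most two of the integers $k(i)$ of (\ref{ki}). It contributes to $H_i(C_{p,r})$ exactly when it contains $k(i)$ and no other one. Call a short segment $[a,b]$ {\sl high} if $b\geq N$. In Lemma~\ref{flags}, the condition $b\geq N$ reads $\beta<m$. Since $k(i)\geq N$ for $i\geq 2$, the homology of the contractions in degrees $\geq 2$ comes from the high segments alone.

\begin{proposition}\label{real}
Let $\mathcal S$ be a finite set of segments, each of the form $[k,k]$ with $k\geq N$ or $[k+1,k+N-1]$ with $k\geq 1$. There is an $N$-homogeneous algebra $\cala$, with $\cala^!$ finite-dimensional, such that the high segments occurring in $K(\cala)$ are exactly those of $\mathcal S$.
\end{proposition}

\pf To $[k,k]$ attach $w=1$ and $M=k+1$. To $[k+1,k+N-1]$ attach $w=2$ and $M=k+N+1$. In both cases $M\geq N+w$; put $D=M+N-1$.

Consider the following quiver. Its vertices are the pairs $(t,\varepsilon)$ with $0\leq t\leq D$ and $\varepsilon\in\{0,1\}^w$, subject to
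\[
\varepsilon=(0,\dots,0)\ \mbox{ if }t\leq N-1,\qquad \varepsilon=(1,\dots,1)\ \mbox{ if }t\geq D-1 .
\]
There is one arrow $(t-1,\varepsilon)\to(t,\varepsilon')$, said to have {\sl position} $t$, whenever $\varepsilon\leq\varepsilon'$ componentwise. Let $o$ and $o'$ be the vertices with $t=0$ and $t=D$. For two vertices $v$, $v'$ joined by a path of length $N$, take as a relation the sum of all paths from $v$ to $v'$. Omit this relation, however, when $v=o$ or $v'=o'$ and the two vertices have different $\varepsilon$.

Form the disjoint union of these quivers over $\mathcal S$. Let $E$ have the arrows as a basis, and let $R\subset E^{\otimes N}$ be spanned by the relations. For $n\geq N$ the space $J_n$ consists of combinations of paths, so $\cala^!$ is finite-dimensional. Write $\mathcal P(v,v')$ for the span of the paths from $v$ to $v'$.

\medskip
{\sl Reduction to paths.} Cutting words into maximal paths writes $E^{\otimes n}$ as a direct sum of tensor products of spaces $\mathcal P(v,v')$, compatibly with the $X_i$. On such a summand, $X_i$ is zero if its $N$ factors straddle a cut.

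Consider a summand $F\otimes\mathcal P$, where $\mathcal P$ is the last path space and $F$ has degree $f\geq 1$. If $\mathcal P$ has degree $<N$, then $X_m=0$ and no high segment occurs. Otherwise $X_f=0$, so $\beta\geq f$ for all vectors. Take the product of a basis of $F$ adapted to its flag $(\Sigma_i)$ and a basis of $\mathcal P$ adapted to its two flags. A product vector whose first factor lies in the ideal $(R)$ has $\alpha\leq f-N+1$, so its segment is zero. Any other product vector has the same segment as its second factor. It therefore suffices to treat the spaces $\mathcal P(v,v')$. On these we number each $X_i$ by the position of its first arrow.

\medskip
{\sl Description of the $X_i$.} Let $w=1$. If $v$ and $v'$ have the same $\varepsilon$, then $\mathcal P(v,v')$ is a line contained in every $X_i$. Otherwise a path is determined by the position $\tau\in[N,D-1]$ at which $\varepsilon$ changes. Let $\gamma_\tau$ be the corresponding coordinates. Put $\gamma_{N-1}=\gamma_D=0$ and $\delta_\tau=\gamma_{\tau+1}-\gamma_\tau$ for $N-1\leq\tau\leq D-1$. Then $X_i$ is defined by the equations $\delta_\tau=0$, $\tau\in T_i$, where
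\[
T_1=\{N-1\},\qquad T_i=[\max(i,N),\,i+N-2]\quad(2\leq i\leq M).
\]
For $w=2$, the space $\mathcal P(v,v')$ is the tensor product of two spaces of the case $w=1$, and each $X_i$ is the tensor product of the two corresponding subspaces.

\medskip
{\sl The case $(v,v')\neq(o,o')$.} The only linear relation among the $\delta_\tau$ is $\sum\delta_\tau=0$. The form $\delta_{N-1}$ is used only by $X_1$, and $\delta_{D-1}$ only by $X_M$. So the forms used here are independent, and for $w=1$ we complete them to a system of coordinates. The dual basis is adapted to all the $X_i$. For $w=2$ we take the product basis.

For each $\tau$, the set $\{i:\tau\in T_i\}$ is the intersection of $[1,M]$ with an interval of $N-1$ integers. So the set of $i$ for which a given basis vector $e$ is not in $X_i$ is cut out by a union of such intervals. If $e$ gave a high segment, we would have $e\in X_\alpha$, $e\notin X_\beta$ and $e\in X_{\beta+1}$ with $\alpha<\beta$. One of the intervals would then lie in $[\alpha+1,\beta]$. This gives $\beta\geq\alpha+N-1$, a contradiction.

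\medskip
{\sl The case $(v,v')=(o,o')$.} Here $n=D$ and $m=M$. For $w=1$ and $N\leq\tau\leq D-1$, let $b_\tau$ be the vector on which $\delta_\tau=1$, $\delta_{N-1}=-1$ and the other forms vanish. The $b_\tau$ form a basis. For $i\geq 2$, the space $X_i$ is spanned by the $b_\tau$ with $\tau\notin T_i$, while $X_1$ is the kernel of the form $\varphi$ given by $\varphi(b_\tau)=1$. For $N-1\leq\beta<M$, the space $\Pi_{\beta+1}$ is spanned by the $b_\tau$ with $\tau\leq\beta$, or by their tensor products if $w=2$. In particular $\Pi_N=0$, so $\beta\geq N$ for all vectors. Short segments thus require $\alpha\geq 2$, and we may compute modulo $X_1$.

For $w=1$ the quotient by $X_1$ is a line, and both $X_2$ and $\Pi_{N+1}$ map onto it. We get one vector of type $(2,N)$. Its segment is $[M-1,M-1]=[k,k]$.

For $w=2$, the map $b_\tau\otimes b_{\tau'}\mapsto(b_\tau,b_{\tau'})$ identifies the quotient by $X_1$ with the space $G$ of pairs $(b,b')$ such that $\varphi(b)=\varphi(b')$. For $T\subset[N,D-1]$, let $G_T$ be the subspace of pairs supported in $T$. It is the image of the span of the $b_\tau\otimes b_{\tau'}$ with $\tau,\tau'\in T$. One has $G_T+G_{T'}=G_{T\cup T'}$ whenever $T$ meets $T'$.

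Since $T_2=\{N\}$ and $N\in T_i$ for $2\leq i\leq N$, the spaces $\Sigma_2,\dots,\Sigma_N$ all have the image $G'=G_{[N+1,D-1]}$, which has codimension 2. Since $T_{N+1}$ contains neither $N$ nor $D-1$, the image of $\Sigma_{N+1}$ is $G$. The image of $\Pi_{N+1}$ is the line $G_{\{N\}}$, which meets $G'$ trivially. The image of $\Pi_{N+2}$ is $G_{\{N,N+1\}}$, and its sum with $G'$ is $G$. Hence the vectors with $\alpha=2$ have $\beta\geq N+1$ and give zero, and the two remaining vectors have types $(N+1,N)$ and $(N+1,N+1)$. The only short segment is that of the last one, namely $[M-N,M-2]=[k+1,k+N-1]$.\epf

\noindent\underbar{Proof of Theorem \ref{second}}. Let $i\in I$. As $(p,r)\neq(N-1,0)$, at least one of $k(i)$, $k(i-1)$ is congruent to neither 0 nor 1 modulo $N$. If this holds for $k(i)$, choose the segment $[k(i),k(i)]$. Otherwise choose $[k(i-1)+1,\,k(i-1)+N-1]$.

In both cases $k(i)$ is the only integer of the sequence (\ref{ki}) in the segment. The number of integers congruent to 0 or 1 in the segment is zero in the first case and two in the second. So the segment contributes to $H_i(C_{p,r})$, to no other homology space of $C_{p,r}$, and not to the homology of $C_{N-1,0}$.

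Apply Proposition~\ref{real} to the chosen segments. The complex $C_{N-1,0}$ is exact in degrees $\geq 2$, and it is exact in degree 1 for every algebra. Thus $\cala$ is Koszul. Its global dimension is finite because $\cala^!$ is finite-dimensional.\epf

\section{Appendix: a lemma on power series}

We use Pringsheim's theorem: a power series with nonnegative coefficients and with radius of convergence $0<\rho<\infty$ is singular at $\rho$. As before, $\omega=e^{2\pi i/3}$.

\begin{lemma}\label{series}
Let $g>0$, $\ell>0$ and $\theta\geq 0$ be integers, and let $P=1-gt+\ell t^4-\theta t^5$. There are no power series $h$ and $h^!=\sum c_nt^n$ with nonnegative integer coefficients such that\\
$(a)$ $c_0=1$, $0<c_3<g^3$ and $c_{i+j}\leq c_ic_j$ for all $i,j$;\\
$(b)$ $hP=1-c_3t^3+qt^6$ with $q\geq 0$;\\
$(c)$ $h^!P$ is a polynomial in $t^3$, of degree at most $9$ in $t$;\\
$(d)$ $(hP)(h^!P)=P(t)P(\omega t)P(\omega^2t)$.
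\end{lemma}

\pf Suppose that such series exist. By $(c)$,
\begin{equation}\label{rec}
c_1=g,\quad c_2=g^2,\quad c_4=gc_3-\ell,\quad c_5=g^2c_3-2g\ell+\theta .
\end{equation}
Write $P=\prod_{i=1}^5(1-\lambda_it)$, where the $\lambda_i$ are the roots of $F(X)=X^5-gX^4+\ell X-\theta$. The right side of $(d)$ is $\prod(1-\lambda_i^3t^3)$. So two of the five roots, say $x$ and $z$, satisfy
\[
hP=(1-x^3t^3)(1-z^3t^3).
\]
(If $q=0$, comparing degrees in $(d)$ gives $\theta=0$, and we take $z=0$.) With $Q=(1-xt)(1-zt)$ and $G=P/Q$, we have
\begin{equation}\label{frac}
h=\frac{Q(\omega t)Q(\omega^2t)}{G(t)},\qquad h^!=\frac{G(\omega t)G(\omega^2t)}{Q(t)} .
\end{equation}

Suppose first that $x^3$ and $z^3$ are not real. Then $h^!$ has no positive pole. By Pringsheim's theorem it is a polynomial, and its degree is at most 4 by (\ref{frac}). The coefficients of $t^5$, $t^7$, $t^8$ in $(c)$ give
\[
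gc_4=g\ell-\theta,\qquad \ell c_3=\theta g^2,\qquad \ell c_4=\theta c_3 .
\]
Put $\rho=c_3/g^3$. The last two equations and (\ref{rec}) give $\theta=\rho g\ell$, $c_4=\rho^2g^4$ and $\ell=\rho(1-\rho)g^4$. The first one becomes $\rho=(1-\rho)^2$, which has no rational solution.

Hence $x^3$ and $z^3$ are real, and by $(b)$ they are nonnegative. For $\rho>0$ one has
\[
F(\omega\rho)=\rho^5\omega^2+(\ell\rho-g\rho^4)\,\omega-\theta\neq 0,
\]
because a real combination of $1,\omega,\omega^2$ vanishes only when its three coefficients are equal. By conjugation $F(\omega^2\rho)\neq 0$. So $x$ and $z$ are themselves nonnegative, say $x\geq z\geq 0$ with $x>0$, and both fractions in (\ref{frac}) are in lowest terms. The polynomial $G$ is not constant, since $\ell\neq 0$. Pringsheim's theorem applied to $h$ shows that one of the three other roots of $F$, say $y$, is positive and has maximal modulus among these three.

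Put $\sigma=x+z$ and $s=\sqrt{xz}$, so that $\sigma\geq 2s$. Write $G=1+\epsilon t+\mu t^2+\nu t^3$. The identity $P=QG$ means
\begin{equation}\label{coef}
\begin{gathered}
g=\sigma-\epsilon,\qquad \mu=\sigma\epsilon-s^2,\qquad \nu=(\sigma^2-s^2)\epsilon-\sigma s^2,\\
\ell=s^2\mu-\sigma\nu,\qquad\theta=-s^2\nu .
\end{gathered}
\end{equation}
We have $y^3+\epsilon y^2+\mu y+\nu=0$ and $|\nu|\leq y^3$. Hence $\epsilon y+\mu\leq 0$, that is
\begin{equation}\label{eps}
\epsilon\,(\sigma+y)\leq s^2 .
\end{equation}
By (\ref{coef}), the equation for $y$ reads $\epsilon\,(y^2+\sigma y+\sigma^2-s^2)=s^2(\sigma+y)-y^3$. Multiplying it by $\sigma+y$ and using (\ref{eps}), we obtain $s^2(\sigma y+s^2)\leq y^2(\sigma y+y^2)$. Thus $s\leq y$, and (\ref{eps}) gives, whatever the sign of $\epsilon$,
\begin{equation}\label{eps2}
\epsilon\,(\sigma+s)\leq s^2 .
\end{equation}

Now substitute (\ref{coef}) and $c_3=x^3+z^3=\sigma^3-3\sigma s^2$ into (\ref{rec}). This gives
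\[
c_5=\sigma^5-5\sigma^3s^2+3\sigma s^4+s^2(3\sigma^2-s^2)\,\epsilon-\sigma(\sigma^2-s^2)\,\epsilon^2 .
\]
Since $x^5+z^5=\sigma^5-5\sigma^3s^2+5\sigma s^4$, it can be rewritten as
\begin{equation}\label{key}
x^5-c_5=(s^5-z^5)+\bigl(s^2-(\sigma+s)\epsilon\bigr)\bigl(s^2(2\sigma-s)-\sigma(\sigma-s)\epsilon\bigr).
\end{equation}
The first term on the right is nonnegative. So are both factors of the second term, by (\ref{eps2}), which also gives $\sigma(\sigma-s)\epsilon\leq\sigma s^2\leq s^2(2\sigma-s)$. Therefore $c_5\leq x^5$.

By $(a)$ one has $c_{5k+i}\leq c_5^kc_i$, so $c_n=O(x^n)$. The pole of $h^!$ at $1/x$ is thus simple, which means $z<x$. The existence of this pole excludes $c_5<x^5$. So both terms on the right of (\ref{key}) vanish. From $s=z$ and $z<x$ we get $z=s=0$, and the second term becomes $x^3\epsilon^2$. Hence $\epsilon=0$, $x=g$ and $c_3=g^3$, contrary to $(a)$.\epf

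\end{document}
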